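\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}

\title[Weakly positive transfer operators]{A short proof of the spectral gap for random
countable shifts with weakly positive transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
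\subjclass[2020]{37D35, 37C30, 37H05}

\begin{abstract}
Mayer and Urba\'nski established a Ruelle--Perron--Frobenius theorem for a class of random
countable Markov shifts whose transfer operators are not bounded away from zero. It provides a
random conformal measure, an invariant density and exponential convergence in the H\"older norm.
We give a short, self-contained proof which needs no fixed point theorem, no topology on random
measures and no invariant cones. The argument runs along a single orbit of the base, where one
positivity lemma forces the positive and negative parts of a function of mean zero to cancel.
We also show that the conformal measure is unique and that the hypothesis (C) of the original
theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

For a H\"older potential on a mixing subshift over a finite alphabet, the classical theory of
Bowen \cite{Bow} and Ruelle \cite{Rue} provides a conformal measure, an invariant density and
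exponential convergence of the normalized transfer operator. Over a countable alphabet this
picture persists for summable potentials when the shift has big images and preimages; see
\cite{MauU,Sar}. The spectral gap without that property is studied in \cite{CS}.

Random shifts over finite alphabets are treated in \cite{BG,Kif08}, and random expanding maps with
compact fibers in \cite{Kif92,MSU}. For countable alphabets we refer to \cite{DKS,St10,St14}. In
the last of these papers Stadlbauer obtains exponential convergence by coupling, under a random
form of the big images and preimages property.

Mayer and Urba\'nski \cite{MU} considered shifts for which that property fails and for which the
function $\pf_x\one$ tends to zero at infinity. Their main results are Theorems~\ref{thm1} and
\ref{thm2} below, and their proof, the only one we know of, has three stages. First they
construct a sequence of random compact sets, and from it a set of random measures that is compact
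in the narrow topology of \cite{Cra}. They show that the normalized dual operator maps this set
continuously into itself and apply the Schauder--Tychonoff theorem. Next they bound the measures
of cylinders from below and the iterated operators from above. Finally they introduce two families
of invariant cones and a family of truncated functions, and prove a contraction lemma of Bowen's
type.

The purpose of this note is to prove the same theorems with much less. We fix one orbit of the
base and get conformal measures along it as weak limits of weighted preimages of points. All the
estimates that follow rest on Lemma~\ref{pos}: if $u\ge0$ lies in the H\"older unit ball and
$\pf_xu$ is not small, then a fixed iterate of $u$ is bounded below on any prescribed finite union
of cylinders. Applied to the iterates of $\one$, this gives the uniform bounds. Applied to $f^+$
and $f^-$, where $f$ has mean zero, it shows that a definite amount of mass cancels as long as $f$
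is not small, and the spectral gap follows. Measurability comes last and is read off from an
explicit formula for the conformal measure. The one compactness theorem required is the classical
theorem of Prokhorov. In the final section, which the main proof does not use, we remove two of
the hypotheses.

Several ingredients have a history. Constructing the measures orbit by orbit and deducing
measurability from convergence is the strategy of Kifer \cite{Kif92} and of Mayer, Skorulski and
Urba\'nski \cite{MSU} for compact fibers. Cancellation of positive and negative parts is Doeblin's
argument, which also underlies the lower function method of Lasota and Yorke \cite{LY}; see
\cite{CV,BCG} for Doeblin conditions for non-conservative inhomogeneous semigroups. Passing from
uniform decay to exponential decay by a two-norm inequality is standard; compare \cite{CR} and the
end of \cite{MU}. Our Lemma~\ref{mass} is a pointwise form of the way (C) is used in
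\cite[Lemma~7.1]{MU}, and Lemma~\ref{pos} is a cone-free relative of \cite[Lemma~9.2]{MU}. No
result of these papers is assumed.

\section{Preliminaries: Shift Spaces and Function Spaces}

We work in the setting of \cite{MU}. Let $\theta$ be an invertible measure preserving
transformation of a complete probability space $(X,\mathfrak F,m)$, let $E=\N=\{0,1,\dots\}$, and
let $x\mapsto A(x)\in\{0,1\}^{E\times E}$ be measurable. A finite or infinite word
$\om_0\om_1\dots$ is \emph{admissible at $x$} if $A_{\om_i\om_{i+1}}(\theta^ix)=1$ for all $i$. An
admissible word $\om_0\dots\om_n$ is also called a \emph{path of $n$ steps} from $\om_0$ to
$\om_n$. The infinite words admissible at $x$ form a closed subset $E_x^\infty$ of $E^\N$, with
metric
\[
d(\om,\tau)=\exp\bigl(-\min\{i:\om_i\ne\tau_i\}\bigr),
\]
and the shift $\sigma$ maps $E_x^\infty$ into $E_{\theta x}^\infty$. The set
$\Omega=\bigcup_x\{x\}\times E_x^\infty$ carries the product $\sigma$-algebra inherited from
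$X\times E^\N$. We write $[w]_x$ for the cylinder in $E_x^\infty$ of a finite word $w$, and
$[D]_x=\{\om\in E_x^\infty:\om_0\in D\}$ for $D\subset E$. The subscript is omitted when the fiber
is clear.

Throughout, the shift is \emph{topologically mixing}: for all $a,b\in E$ there is $N_{a,b}\ge1$
such that, for every $n\ge N_{a,b}$ and every $x$, some path of $n$ steps from $a$ to $b$ is
admissible at $x$. In particular every letter has a successor, so every admissible word extends to
a point of $E_x^\infty$.

Fix $\al>0$. Let $\cC_b(E_x^\infty)$ be the space of bounded continuous real functions, and put
\[
v_\al(g)=\sup\Bigl\{\frac{|g(\om)-g(\tau)|}{d(\om,\tau)^\al}:\ \om\ne\tau,\ \om_0=\tau_0\Bigr\},
\qquad \|g\|_\al=\|g\|_\infty+v_\al(g).
\]
The functions with $\|g\|_\al<\infty$ form a Banach space $\cH_\al(E_x^\infty)$, which contains
the indicators of cylinders. The norms of $g^+$, $g^-$ and $|g|$ are at most $\|g\|_\al$. Finally,
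$\cH_\al(\Omega)$ consists of the measurable $g:\Omega\to\R$ for which $\|g_x\|_\al$ is essentially
bounded, where $g_x=g(x,\cdot)$.

\begin{rem}\label{meas}
If $g:\Omega\to\R$ is measurable and has continuous fibers, then $x\mapsto\|g_x\|_\infty$ is
measurable. Indeed, extend each finite word admissible at $x$ by always appending the least
allowed letter. This gives countably many points that depend measurably on $x$ and are dense in
$E_x^\infty$.
\end{rem}

\section{Transfer Operators and Fine Shifts}

The transfer operators of a measurable function $\ph:\Omega\to\R$ are
\[
\pf_xg(\om)=\sum_{e:\,A_{e\om_0}(x)=1}e^{\ph_x(e\om)}g(e\om),\qquad \om\in E_{\theta x}^\infty,
\]
and $\pf_x^n=\pf_{\theta^{n-1}x}\circ\dots\circ\pf_x$, with $\pf_x^0$ the identity.

\begin{dfn}
The potential $\ph$ is \emph{summable} if there are positive constants $V$, $c_e$, $C_e$
($e\in E$) and $t_l\to0$ such that, for a.e.\ $x$ and all $e$ and $l$,
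\begin{equation}\label{summ}
v_\al(\ph_x)\le V,\qquad c_e\le e^{\ph_x}\le C_e\ \text{ on }[e]_x,\qquad
\pf_x\one_{\{\om_0>l\}}\le t_l .
\end{equation}
The shift and the potential are \emph{fine} if $\ph$ is summable and, for a.e.\ $x$, the following
hold with data independent of $x$.
\begin{itemize}
\item[(A)] $\pf_x\one\ge b_e$ on $[e]_{\theta x}$, where $b_e>0$ for all $e\in E$.
\item[(B)] $\pf_x\one\le B_e$ on $[e]_{\theta x}$, where $B_e\to0$ as $e\to\infty$.
\item[(C)] $\sup\pf_x\one_{[E\setminus F]}\le\kappa\inf_{[F]_{\theta x}}\pf_x\one$, where
$F\subset E$ is finite and non-empty and $0<\kappa<1/4$.
\end{itemize}
\end{dfn}

After discarding a $\theta$-invariant null set we may assume that these conditions hold for every
$x$. By \eqref{summ} the series defining $\pf_xg$ converges uniformly for bounded $g$. Hence
$\pf_x$ maps $\cC_b(E_x^\infty)$ into $\cC_b(E_{\theta x}^\infty)$, and there is a constant $M$
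with
\[
\pf_x\one\le M\qquad\text{for all }x.
\]

If $A_{ab}(x)=1$, then $\pf_x\one\ge c_a$ on $[b]_{\theta x}$, so that $B_b\ge c_a$. Thus (B)
implies that the shift has \emph{finite range}: the successors of a letter lie in a finite set
that does not depend on $x$. This is our only use of (B). For finite $D\subset E$, let $D^{(n)}$
be the set of letters that can be reached from $D$ by a path of at most $n$ steps, admissible at
some $x$. By finite range every $D^{(n)}$ is finite, and therefore $[D]_x$ is compact.

We need the usual distortion estimate. Put $K=\exp\bigl(V/(e^\al-1)\bigr)$.

\begin{lem}\label{dist}
For all $x\in X$, $n\ge0$ and $g\in\cH_\al(E_x^\infty)$,
\[
\|\pf_x^ng\|_\al\le\|\pf_x^n\one\|_\infty\bigl(K\|g\|_\infty+e^{-\al n}v_\al(g)\bigr).
\]
\end{lem}

\begin{proof}
Let $\om,\tau\in E^\infty_{\theta^nx}$ with $\om_0=\tau_0$, and put $s=d(\om,\tau)^\al\le1$. Their
preimages under $\sigma^n$ come in pairs $w\om$, $w\tau$. Write
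$S=\sum_{i<n}\ph_{\theta^ix}\circ\sigma^i$. Then
$|S(w\om)-S(w\tau)|\le Vs\sum_{i\ge1}e^{-\al i}=s\log K$, and $K^s-1\le(K-1)s$ by convexity.
Hence
\[
\bigl|e^{S(w\om)}g(w\om)-e^{S(w\tau)}g(w\tau)\bigr|
\le e^{S(w\tau)}\bigl((K-1)\|g\|_\infty+e^{-\al n}v_\al(g)\bigr)s .
\]
Sum over $w$ to bound $v_\al(\pf_x^ng)$, and add
$\|\pf_x^ng\|_\infty\le\|\pf_x^n\one\|_\infty\|g\|_\infty$.
\end{proof}

\section{Random Measures and Main Theorems}

A \emph{random measure} is a family of Borel probability measures $\nu_x$ on $E_x^\infty$ such that
$x\mapsto\nu_x(g_x)$ is measurable for every bounded measurable $g:\Omega\to\R$. Equivalently, it
is the disintegration of a probability measure on $\Omega$ with marginal $m$. It is
\emph{conformal} if there is a measurable function $\la:X\to(0,\infty)$ with
\[
\pf_x^*\nu_{\theta x}=\la_x\nu_x\qquad\text{for a.e.\ }x .
\]
The next two statements are Theorems~5.7 and 5.8 of \cite{MU}, with the uniqueness of $\nu$ added.

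\begin{thm}\label{thm1}
If the shift and the potential are fine, then there is a random conformal measure $\nu$, and
$\|\log\la\|_\infty<\infty$. It is unique up to a null set of $x$.
\end{thm}

Put $\npf_x=\la_x^{-1}\pf_x$ and $\npf_x^n=\npf_{\theta^{n-1}x}\circ\dots\circ\npf_x$.

\begin{thm}\label{thm2}
Suppose that the shift and the potential are fine.
\begin{enumerate}
\item There is a unique $\rho\in\cH_\al(\Omega)$ with $\npf_x\rho_x=\rho_{\theta x}$ and
$\nu_x(\rho_x)=1$ for a.e.\ $x$. It is strictly positive.
\item There are $B>0$ and $\vartheta\in(0,1)$ such that, for a.e.\ $x$, all $n\ge0$ and all
$g\in\cH_\al(E_x^\infty)$,
\[
\bigl\|\npf_x^ng-\nu_x(g)\rho_{\theta^nx}\bigr\|_\al\le B\vartheta^n\|g\|_\al .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The normalization $\nu_x(\rho_x)=1$ and the factor $\|g\|_\al$ are implicit in the statement in
\cite{MU}; both are forced by homogeneity. That paper goes on to deduce results on invariant
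measures, decay of correlations and the Central Limit Theorem, which we do not revisit.
\end{rem}

\section{Conformal Measures along an Orbit}\label{orbit}

Condition (C) enters only through the following lemma.

\begin{lem}\label{mass}
There are a finite non-empty set $F\subset E$ and constants $\beta>0$, $n_0\ge0$ such that
\[
\pf_x^n\one_{[F]}\ge\beta\,\pf_x^n\one\quad\text{on }[F]_{\theta^nx},\qquad x\in X,\ n\ge n_0 .
\]
\end{lem}

\begin{proof}
Take $F$ from (C), $\beta=1/2$ and $n_0=0$. The case $n=0$ is trivial. Assume the claim for $n$ and
all $x$, and let $r=\inf_{[F]}\pf_x\one$. Then $\pf_x\one_{[E\setminus F]}\le r/4$ and
$r\one_{[F]}\le\pf_x\one$. So on $[F]_{\theta^{n+1}x}$,
\[
\pf_x^{n+1}\one_{[E\setminus F]}\le\frac r4\,\pf_{\theta x}^n\one
\le\frac r2\,\pf_{\theta x}^n\one_{[F]}\le\frac12\,\pf_x^{n+1}\one .\qedhere
\]
\end{proof}

From now until the end of Section~\ref{density} we fix $x\in X$ and use the index $j\in\Z$ in place
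of $\theta^jx$, writing $E_j^\infty$, $\pf_j$ and so on. \emph{No constant will depend on $x$ or
$j$.} Put $\la_*=\beta\min_{e\in F}b_e>0$.

\begin{prop}\label{conf}
There are probability measures $\nu_j$ on $E_j^\infty$ and numbers $\la_j\in[\la_*,M]$ such that
$\pf_j^*\nu_{j+1}=\la_j\nu_j$ and $\nu_j([F])\ge\beta$ for all $j\in\Z$.
\end{prop}

\begin{proof}
Choose points $\xi_n\in[F]_n$, and for $n\ge j$ define a probability measure on $E_j^\infty$ by
\[
\nu_{j,n}(g)=\pf_j^{n-j}g(\xi_n)\big/\pf_j^{n-j}\one(\xi_n).
\]
The denominator is positive by (A). For $n>j+n_0$, Lemma~\ref{mass} and the definition give
\begin{equation}\label{finite}
\nu_{j+1,n}([F])\ge\beta,\qquad
\nu_{j+1,n}(\pf_jg)=\nu_{j+1,n}(\pf_j\one)\,\nu_{j,n}(g).
\end{equation}
By the first relation and (A), $\nu_{j+1,n}(\pf_j\one)\in[\la_*,M]$. By the second and
\eqref{summ}, $\nu_{j,n}(\{\om_0>l\})\le t_l/\la_*$. Since $\{\om_0\le l\}$ is compact, the
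sequence $(\nu_{j,n})_n$ is tight.

Prokhorov's theorem \cite[Theorem~5.1]{Bil} says that a tight sequence of Borel probability
measures on a metric space has a weakly convergent subsequence. By a diagonal argument there is
one sequence of $n$'s along which $\nu_{j,n}$ converges weakly to some $\nu_j$ for every $j$. For
$g\in\cC_b(E_j^\infty)$, all functions in \eqref{finite}, including $\one_{[F]}$, are bounded and
continuous. So \eqref{finite} passes to the limit, and we take $\la_j=\nu_{j+1}(\pf_j\one)$.
\end{proof}

Fix such a sequence and put $\npf_j=\la_j^{-1}\pf_j$. Then $\nu_{j+n}(\npf_j^ng)=\nu_j(g)$.

\section{Local Positivity and Uniform Bounds}

Here is the main tool. It uses only mixing, finite range and summability.

\begin{lem}\label{pos}
For every $\ep>0$ and every finite non-empty $D\subset E$ there are $N\ge1$ and $\delta>0$ such
that, for all $j$ and all non-negative $u\in\cH_\al(E_j^\infty)$ with $\|u\|_\al\le1$,
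\[
\|\pf_ju\|_\infty\ge\ep\quad\Longrightarrow\quad\pf_j^Nu\ge\delta\ \text{ on }[D]_{j+N}.
\]
\end{lem}

\begin{proof}
Choose $l$ with $t_l\le\ep/2$ and $k\ge0$ with $e^{-\al k}\le\ep/(4M)$. Put $G=\{0,\dots,l\}$ and
\[
N=k+\max\{N_{a,b}:a\in G^{(k)},\ b\in D\}.
\]
Since $\ep\le\|\pf_ju\|_\infty\le M\max_{[G]}u+\ep/2$, there is $\om\in[G]_j$ with
$u(\om)\ge\ep/(2M)$. As $v_\al(u)\le1$, we have $u\ge\ep/(4M)$ on the cylinder
$[\om_0\dots\om_k]_j$.

Let $\tau\in[D]_{j+N}$. Joining $\om_k$ to $\tau_0$ by a path of $N-k$ steps produces a point of
this cylinder that $\sigma^N$ maps to $\tau$. Its first $N$ letters belong to the finite set
$G^{(N)}$. Therefore
\[
\pf_j^Nu(\tau)\ge\frac{\ep}{4M}\Bigl(\min_{e\in G^{(N)}}c_e\Bigr)^N=:\delta .\qedhere
\]
\end{proof}

\begin{cor}\label{key}
For every $\ep>0$ and every finite $D\supset F$ there are $N\ge1$ and $\delta>0$ with the following
property. If $u\ge0$, $\|u\|_\al\le1$, and either $\|\npf_ju\|_\infty\ge\ep$ or $\nu_j(u)\ge\ep$,
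then
\[
\npf_j^Nu\ge\delta\ \text{ on }[D]_{j+N}\qquad\text{and}\qquad\nu_j(u)\ge\beta\delta .
\]
\end{cor}

\begin{proof}
As $\nu_j(u)=\nu_{j+1}(\npf_ju)\le\|\npf_ju\|_\infty$, in both cases
$\|\pf_ju\|_\infty\ge\la_*\ep$. Apply Lemma~\ref{pos} with $\la_*\ep$ and divide its $\delta$ by
$M^N$. This gives the first inequality. The second follows by integrating against $\nu_{j+N}$.
\end{proof}

Unless stated otherwise, the corollary is used with $D=F$.

\begin{prop}\label{two}
There is $H\ge1$ such that, for all $j$, all $n\ge0$ and all $g\in\cH_\al(E_j^\infty)$,
\[
\|\npf_j^ng\|_\al\le H\bigl(\|g\|_\infty+e^{-\al n}v_\al(g)\bigr)\le H\|g\|_\al .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{dist} it suffices to bound $z_n=\|\npf_j^n\one\|_\infty$. The same lemma shows that
$u=\npf_j^n\one/(Kz_n)$ has $\|u\|_\al\le1$. If $z_{n+1}>z_n$, then
$\|\npf_{j+n}u\|_\infty\ge1/K$, and Corollary~\ref{key} with $\ep=1/K$ gives
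\[
\beta\delta\le\nu_{j+n}(u)=1/(Kz_n).
\]
In that case $z_{n+1}\le(M/\la_*)z_n\le M/(\la_*K\beta\delta)$. Since $z_0=1$, induction yields
$z_n\le\max\{1,M/(\la_*K\beta\delta)\}$ for all $n$.
\end{proof}

\section{Cancellation and the Spectral Gap}

\subsection{Functions of mean zero}

\begin{prop}\label{gap}
There is $\vartheta\in(0,1)$ such that $\|\npf_j^nf\|_\al\le2H\vartheta^n\|f\|_\al$ for all $j$,
all $n\ge0$ and all $f\in\cH_\al(E_j^\infty)$ with $\nu_j(f)=0$.
\end{prop}

\begin{proof}
Let $\nu_j(f)=0$ and $\|f\|_\al\le1/H$. Then $f_n=\npf_j^nf$ has mean zero and $\|f_n\|_\al\le1$.
Put
\[
a_n=\nu_{j+n}(f_n^+)=\nu_{j+n}(f_n^-)\le1 .
\]
We show in turn that $a_n$, $\|f_n\|_\infty$ and $\|f_n\|_\al$ tend to $0$, uniformly in $x$, $j$
and $f$.

Integrating the identity $(p-q)^+=p-\min\{p,q\}$, with $p=\npf_{j+n}^kf_n^+$ and
$q=\npf_{j+n}^kf_n^-$, we get
\[
a_{n+k}=a_n-\nu_{j+n+k}\bigl(\min\{\npf_{j+n}^kf_n^+,\ \npf_{j+n}^kf_n^-\}\bigr).
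\]
So $(a_n)$ is non-increasing. Given $\ep>0$, take $N$ and $\delta$ from Corollary~\ref{key}. If
$a_n\ge\ep$, the corollary applies to both $f_n^+$ and $f_n^-$. For $k=N$ the minimum above is then
at least $\delta$ on $[F]$, so $a_{n+N}\le a_n-\beta\delta$. Hence $a_n<\ep$ for all
$n\ge N\lceil1/(\beta\delta)\rceil$. This proves that $a_n\to0$ uniformly.

Next, as soon as $\nu_{j+n}(|f_n|)=2a_n<\beta\delta$, the conclusion of the corollary fails for
$u=|f_n|$. Therefore $\|f_{n+1}\|_\infty\le\|\npf_{j+n}|f_n|\,\|_\infty<\ep$. So
$\|f_n\|_\infty\to0$ uniformly. By Proposition~\ref{two}, for $k\ge n$,
\[
\|f_{n+k}\|_\al\le H\bigl(\|f_n\|_\infty+e^{-\al n}\bigr),
\]
and so $\|f_n\|_\al\to0$ uniformly as well.

Choose $L\ge1$ such that always $\|f_L\|_\al\le1/(2H)$. By homogeneity,
$\|\npf_j^Lf\|_\al\le\frac12\|f\|_\al$ for every $j$ and every $f$ of mean zero. Iterating, and
using Proposition~\ref{two} for the remaining steps, we obtain
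$\|\npf_j^nf\|_\al\le H2^{-\lfloor n/L\rfloor}\|f\|_\al$. Take $\vartheta=2^{-1/L}$.
\end{proof}

\subsection{The invariant density}\label{density}

The function $\npf_{j-n-1}\one-\one$ has mean zero and norm at most $H+1$. By
Proposition~\ref{gap},
\[
\bigl\|\npf_{j-n-1}^{n+1}\one-\npf_{j-n}^n\one\bigr\|_\al\le B\vartheta^n,\qquad B:=2H(H+1).
\]
So the limit $\rho_j=\lim_n\npf_{j-n}^n\one$ exists in $\cH_\al(E_j^\infty)$, and
\begin{equation}\label{rho}
\rho_j\ge0,\qquad\|\rho_j\|_\al\le H,\qquad\nu_j(\rho_j)=1,\qquad\npf_j\rho_j=\rho_{j+1}.
\end{equation}
For any $e\in E$, apply Corollary~\ref{key} with $\ep=1/H$, $D=F\cup\{e\}$ and $u=\rho_{j-N}/H$. It
shows that $\rho_j\ge H\delta$ on $[e]$. Thus $\rho_j$ is strictly positive. Finally,
Proposition~\ref{gap} applied to $g-\nu_j(g)\rho_j$ gives
\begin{equation}\label{conv}
\bigl\|\npf_j^ng-\nu_j(g)\rho_{j+n}\bigr\|_\al\le B\vartheta^n\|g\|_\al,
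\qquad g\in\cH_\al(E_j^\infty).
\end{equation}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}}

\emph{Existence.} Since $\|\rho_{j+n}\|_\infty\ge1$, it follows from \eqref{conv} that
\begin{equation}\label{formula}
\nu_j(g)=\lim_{n\to\infty}\frac{\|\pf_{\theta^jx}^ng\|_\infty}{\|\pf_{\theta^jx}^n\one\|_\infty}
\qquad\text{for }0\le g\in\cH_\al(E_j^\infty).
\end{equation}
This applies to indicators of cylinders, which determine a measure. So $\nu_j$ depends only on the
point $\theta^jx$ and not on any choice we made. We call it $\nu_{\theta^jx}$. The same is then
true of $\la_j$ and $\rho_j$, which are given by
\[
\la_x=\nu_{\theta x}(\pf_x\one),\qquad\rho_x=\lim_{n\to\infty}\npf_{\theta^{-n}x}^n\one .
\]

The transfer operators are given by countable sums, so they preserve measurability on $\Omega$. By
Remark~\ref{meas} and \eqref{formula}, $x\mapsto\nu_x([w]_x)$ is measurable for every finite word
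$w$. By the monotone class theorem, $\nu$ is a random measure. The last display then shows that
$\la$ and $\rho$ are measurable. All assertions of the two theorems other than uniqueness are now
contained in Proposition~\ref{conf} and Section~\ref{density}.

\smallskip
\emph{Uniqueness of $\rho$.} If $\rho'\in\cH_\al(\Omega)$ is invariant and $\nu_x(\rho'_x)=1$
a.e., then \eqref{conv} gives, for a.e.\ $x$,
\[
\|\rho_x'-\rho_x\|_\al=\bigl\|\npf_{\theta^{-n}x}^n\rho'_{\theta^{-n}x}-\rho_x\bigr\|_\al
\le B\vartheta^n\|\rho'_{\theta^{-n}x}\|_\al\longrightarrow0 .
\]

\smallskip
\emph{Uniqueness of $\nu$.} Let $\nu'$ be any random conformal measure, and put
$r(x)=\nu_x'(\rho_x)>0$. For a.e.\ $x$ and all $g\in\cH_\al(E_x^\infty)$, conformality of $\nu'$
and \eqref{conv} give
\[
\nu_x'(g)=\frac{\nu'_{\theta^nx}(\npf_x^ng)}{\nu'_{\theta^nx}(\npf_x^n\one)}
=\frac{\nu_x(g)\,r(\theta^nx)+O(\vartheta^n)}{r(\theta^nx)+O(\vartheta^n)} .
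\]
By Poincar\'e recurrence for the sets $\{r>1/k\}$, we have $\limsup_nr(\theta^nx)>0$ for a.e.\
$x$. Passing to the limit along a subsequence gives $\nu_x'=\nu_x$. \qed

\section{Removing Conditions (A) and (C)}

The proof of the main theorems is complete. A second proof of Lemma~\ref{mass} extends them
further.

\begin{thm}
Theorems~\ref{thm1} and \ref{thm2} hold for every summable potential on a topologically mixing
random shift of finite range.
\end{thm}

\begin{proof}
We must derive (A) and Lemma~\ref{mass} from the remaining hypotheses, under which
Lemma~\ref{pos} is available. We have $\|\one_{[0]}\|_\al=1$ and
$\|\pf_x\one_{[0]}\|_\infty\ge c_0$. So for each finite $D$ there are $N$ and $\delta$ with
\begin{equation}\label{spread}
\pf_x^N\one_{[0]}\ge\delta\one_{[D]}\qquad\text{for all }x .
\end{equation}
Taking $D=\{e\}$ and using $\pf_x^N\one\le M^{N-1}\pf_{\theta^{N-1}x}\one$, we get (A).

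For Lemma~\ref{mass} we compare loops at the letter $0$ with excursions to infinity, in the spirit
of strong positive recurrence \cite{CS}. Let $p=N_{0,0}$. Every $n\ge p$ is a sum of integers in
$[p,2p)$. Concatenating loops of these lengths gives a path of $n$ steps from $0$ to $0$ with all
letters in the finite set $\{0\}^{(2p)}$. Hence there is $\gamma\in(0,1]$ such that
$\pf_x^n\one_{[0]}\ge\gamma^n\one_{[0]}$ for all $x$ and all $n\ge p$. Choose $D=\{0,\dots,l\}$
with $t_l\le\gamma/2$, take $N$ and $\delta$ from \eqref{spread}, and put $n_0=N+p$. Then
\begin{equation}\label{loops}
\pf_x^j\one_{[0]}\ge\delta\gamma^j\one_{[D]}\qquad\text{for }j\ge n_0 .
\end{equation}

Fix $n\ge n_0$ and $\xi\in[0]_{\theta^nx}$, and write
\[
Z_j=\pf_{\theta^jx}^{n-j}\one(\xi),\qquad Y_j=\pf_{\theta^jx}^{n-j}\one_{[D]}(\xi),\qquad
W=\pf_x^n\one_{[0]}(\xi).
\]
The choice of $D$ gives $Z_j\le Y_j+(\gamma/2)Z_{j+1}$ for $j<n$, and $Z_n=Y_n$. By \eqref{loops},
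$\delta\gamma^jY_j\le W$ for $n_0\le j\le n$. Therefore
\[
Z_0\le M^{n_0}Z_{n_0}\le M^{n_0}\sum_{j=n_0}^n\Bigl(\frac\gamma2\Bigr)^{j-n_0}Y_j
\le\frac2\delta\Bigl(\frac M\gamma\Bigr)^{n_0}W .
\]
This is Lemma~\ref{mass} with $F=\{0\}$ and $\beta=(\delta/2)(\gamma/M)^{n_0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} V. Bansaye, B. Cloez and P. Gabriel, \emph{Ergodic behavior of non-conservative
semigroups via generalized Doeblin's conditions}, Acta Appl. Math. 166 (2020), 29--72.

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BG} T. Bogensch\"utz and V. M. Gundlach, \emph{Ruelle's transfer operator for random
subshifts of finite type}, Ergodic Theory Dynam. Systems 15 (1995), 413--447.

\bibitem{Bow} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms},
Lecture Notes in Math. 470, Springer, 1975.

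\bibitem{CV} N. Champagnat and D. Villemonais, \emph{Uniform convergence of penalized
time-inhomogeneous Markov processes}, ESAIM Probab. Stat. 22 (2018), 129--162.

\bibitem{CR} J.-P. Conze and A. Raugi, \emph{Limit theorems for sequential expanding dynamical
systems on $[0,1]$}, Contemp. Math. 430 (2007), 89--121.

\bibitem{Cra} H. Crauel, \emph{Random Probability Measures on Polish Spaces}, Taylor \& Francis,
2002.

\bibitem{CS} V. Cyr and O. Sarig, \emph{Spectral gap and transience for Ruelle operators on
countable Markov shifts}, Comm. Math. Phys. 292 (2009), 637--666.

\bibitem{DKS} M. Denker, Y. Kifer and M. Stadlbauer, \emph{Thermodynamic formalism for random
countable Markov shifts}, Discrete Contin. Dyn. Syst. 22 (2008), 131--164.

\bibitem{Kif92} Y. Kifer, \emph{Equilibrium states for random expanding transformations}, Random
Comput. Dynam. 1 (1992), 1--31.

\bibitem{Kif08} Y. Kifer, \emph{Thermodynamic formalism for random transformations revisited},
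Stoch. Dyn. 8 (2008), 77--102.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{Exact dynamical systems and the Frobenius--Perron
operator}, Trans. Amer. Math. Soc. 273 (1982), 375--384.

\bibitem{MauU} R. D. Mauldin and M. Urba\'nski, \emph{Gibbs states on the symbolic space over an
infinite alphabet}, Israel J. Math. 125 (2001), 93--130.

\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance Expanding Random Mappings,
Thermodynamical Formalism, Gibbs Measures and Fractal Geometry}, Lecture Notes in Math. 2036,
Springer, 2011; arXiv:0805.4580.

\bibitem{MU} V. Mayer and M. Urba\'nski, \emph{Countable alphabet random subshifts of finite type
with weakly positive transfer operator}, arXiv:1505.05645 (2015).

\bibitem{Rue} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{Sar} O. Sarig, \emph{Existence of Gibbs measures for countable Markov shifts}, Proc. Amer.
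Math. Soc. 131 (2003), 1751--1758.

\bibitem{St10} M. Stadlbauer, \emph{On random topological Markov chains with big images and
preimages}, Stoch. Dyn. 10 (2010), 77--95.

\bibitem{St14} M. Stadlbauer, \emph{Coupling methods for random topological Markov chains},
arXiv:1312.6033.

\end{thebibliography}

\end{document}
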